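\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}_{+}}

\keywords{gamma function, Spouge's approximation, error bounds, rate of convergence, saddle points.}
\subjclass[2020]{33B15, 41A60, 41A25, 65D20}

\begin{document}

\title[The convergence rate of Spouge's approximation]{The exact rate of convergence of\\ Spouge's approximation to the gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spouge's approximation to the gamma function comes with an error bound that decays like $(2\pi)^{-a}$, where $a$ is essentially the number of terms. The observed error is much smaller, and Johansson conjectured that $0.225p$ terms, instead of $0.377p$, give $p$ correct bits at small arguments. We prove this conjecture and determine the exact rates. Up to powers of $a$, the relative error is $(21.95\ldots)^{-a}$ on bounded sets and $(8.075\ldots)^{-a}$ on the whole right half-plane. The proofs use a representation of the remainder by integrals through two complex saddle points. It gives explicit error bounds of the correct order, asymptotic formulas for the error, and matching lower bounds. We also show that the last $3.8$ per cent of the terms can be discarded, which raises the gains per term to $24.85\ldots$ and $8.783\ldots$.
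\end{abstract}
\maketitle

\section{Introduction}\label{section1}

This paper is concerned with the size of the error in Spouge's approximation \cite{Spouge} to the gamma function. For a real parameter $a>1$, put
\begin{equation}\label{Fdef}
F_a(z)=\frac{\Gamma(z+1)}{\sqrt{2\pi}\,(z+a)^{z+\frac12}e^{-z-a}} .
\end{equation}
All powers and logarithms take their principal values. The function $F_a$ is meromorphic off the half-line $(-\infty,-a]$. Its poles are the integers $-k$ with $1\le k<a$, and the residues are
\[
c_k=c_k(a)=\frac{(-1)^{k-1}}{\sqrt{2\pi}\,(k-1)!}(a-k)^{k-\frac12}e^{a-k}.
\]
For an integer $1\le N<a$, we write
\begin{equation}\label{spouge}
F_a(z)=1+\sum_{k=1}^{N}\frac{c_k}{z+k}+R_{a,N}(z),\qquad \eps_{a,N}(z)=\frac{R_{a,N}(z)}{F_a(z)} .
\end{equation}
Neglecting $R_{a,N}(z)$ gives an elementary approximation to $\Gamma(z+1)$ with relative error $\eps_{a,N}(z)$. Spouge's formula keeps all the poles, that is, $N=\lceil a\rceil-1$. In this case we write simply $R_a(z)$ and $\eps_a(z)$.

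The formula has the same shape as that of Lanczos \cite{Lanczos}, but its coefficients are simpler and it has an explicit error bound. Spouge \cite[Theorem 1.3.1]{Spouge} proved that
\begin{equation}\label{old}
|\eps_a(z)|\le \frac{\sqrt a}{(2\pi)^{a+\frac12}}\frac{1}{\Re(z)+a}\quad\text{ for } a\ge3,\ \Re(z)\ge0 .
\end{equation}
This guarantees $p$ correct bits with about $0.377p$ terms. The formula has been used in multiple-precision software (see \cite{Johansson}) and for matrix arguments \cite{Cardoso}. As far as we are aware, the rate $(2\pi)^{-a}$ in \eqref{old} has not been improved. In his survey of algorithms for the gamma function, Johansson \cite[Tables 1 and 3]{Johansson} found numerically that \eqref{old} is far from sharp, and conjectured that fewer than $0.225p$ terms are asymptotically sufficient when $z$ is small. He also records, and rejects, a claim of W. D. Smith that the error is roughly $2^N/N!$. Causley \cite{Causley}, following Pugh's study \cite{Pugh} of the Lanczos formula, adjusted $a$ numerically so as to make \eqref{spouge} exact at a chosen point, and allowed $a>N+1$. Our purpose is to prove Johansson's conjecture, to find the true rate of convergence for small and for unrestricted $z$, and to determine how much can be gained by adjusting $a$.

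The answers depend on the unique root of $e^{-s}=1-s$ in the strip $2\pi<\Im(s)<3\pi$, namely
\[
s=-\sigma+i\mu,\qquad \sigma=2.088843\ldots,\qquad \mu=7.461489\ldots
\]
(see Appendix \ref{appendixa}). We also use the constants
\[
\omega=-\frac1s,\qquad \rho=|\omega|=0.12905\ldots,\qquad \kappa=2\pi\Im(\omega)=0.78088\ldots .
\]
Note that $\omega$ lies in the open first quadrant. We begin with a resurgence formula, which expresses the remainder through the function that is being approximated.

\begin{theorem}\label{thm1}
Let $a>1$. Let $L$ be the ray $w=a(1+\omega t)$, $t>0$, and let $\overline L$ be its complex conjugate, both directed away from $a$. Then, for $\Re(z)>-a$,
\begin{equation}\label{res}
R_a(z)=\frac1{2\pi i}\int_L\frac{e^{2\pi iw}F_a(-w)}{z+w}\,dw-\frac1{2\pi i}\int_{\overline L}\frac{e^{-2\pi iw}F_a(-w)}{z+w}\,dw .
\end{equation}
\end{theorem}

A Cauchy integral for the remainder is also the basis of Spouge's analysis. What matters in \eqref{res} is the position of the rays: they pass through saddle points $a(1+\omega)$ and $a(1+\overline\omega)$ of the exponential parts of the integrands, and along them the integrands are dominated by a function that can be integrated explicitly. The idea of writing a remainder exactly as a sum of integrals through neighbouring saddle points is due to Berry and Howls \cite{BerryHowls,Howls}. Boyd \cite{Boyd} applied it to Stirling's series.

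The next theorem gives the error bounds. They remain true if some of the last terms in Spouge's sum are omitted. To say how many, let
\[
\eta(x)=x\log\frac{x}{1-x}-1\qquad(0<x<1).
\]
This function increases from $-1$ to $+\infty$ on $[\frac12,1)$, and we define $\tau=0.96132\ldots$ by $\eta(\tau)=\sigma$. With $\zeta$ denoting the Riemann zeta function, we put $Z_a=\zeta(\kappa a+\frac12)$. Thus $1<Z_a<\pi^2/6$ for $a\ge2$, and $Z_a\to1$ exponentially fast.

\begin{theorem}\label{thm2}
Let $a\ge2$, and let $N$ be an integer with $\min(a-1,\tau a)\le N<a$. Then, for $\Re(z)\ge0$,
\begin{equation}\label{b1}
|\eps_{a,N}(z)|\le|R_{a,N}(z)|\le Z_a\sqrt a\,e^{-\sigma a}\min\left(\frac{0.365}{\Re(z)+a},\frac{0.44}{|z+a|}\right),
\end{equation}
\begin{equation}\label{b2}
|\eps_{a,N}(z)|\le \frac{Z_a}{\sqrt a}\left(\frac{a+|z|}{1+|z|}\right)^{2|z|+\frac12}e^{-(\sigma+1)a}
\end{equation}
and
\begin{equation}\label{b3}
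|\eps_{a,N}(z)|\le \frac{0.33\,Z_a}{\sqrt{a(a-1)}}\,e^{-\sigma a}.
\end{equation}
For real $z\ge0$, we also have
\begin{equation}\label{b4}
|\eps_{a,N}(z)|\le \frac{0.27\,Z_a}{(a-1)\sqrt a}\,e^{-\sigma a}.
\end{equation}
\end{theorem}

Here $e^{\sigma}=8.075\ldots$ and $e^{\sigma+1}=21.95\ldots$. The bound \eqref{b1} is smaller than \eqref{old} for every $a\ge3$. If $|z|=o(a)$, the right-hand side of \eqref{b2} is $e^{-(\sigma+1+o(1))a}$. Since $(\log2)/(\sigma+1)=0.22440\ldots$, this proves Johansson's conjecture, and it does so for all $z$ in the right half-plane with $|z|=o(p)$.

The following asymptotic formulas show how close these bounds are to the truth. We write $\|\cdot\|_K$ for the supremum norm on a set $K$, $\HH$ for the half-plane $\Re(z)\ge0$, and $\RP$ for $[0,+\infty)$. Implied constants are absolute, apart from any dependence shown by a subscript.

\begin{theorem}\label{thm3}
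Let $\alpha=\frac12\arg\omega=0.6489\ldots$, $\beta=\alpha+\arg(1+\omega)=0.7684\ldots$ and $\lambda=|1+\omega|\sqrt{2\rho/\pi}=0.2987\ldots$. As $a\to+\infty$, we have
\begin{equation}\label{a1}
\eps_a(z)=\frac{2\sqrt\rho}{\Gamma(z+1)}\left(\frac ae\right)^{z}e^{-(\sigma+1)a}\left(\sin(\mu a+\alpha)+\bO_z\left(a^{-1}\right)\right)
\end{equation}
for each fixed complex $z\ne-1,-2,\ldots$. The largest errors satisfy
\begin{align}
\|\eps_a\|_{\HH}&=\lambda\sqrt{\frac3{2e}}\;a^{-1}e^{-\sigma a}\left(|\sin(\mu a+\beta)|+\bO\big(a^{-\frac12}\big)\right),\label{a2}\\
\|\eps_a\|_{\RP}&=\frac{2\lambda}{e}\;a^{-\frac32}e^{-\sigma a}\left(|\sin(\mu a+\beta)|+\bO\left(a^{-1}\right)\right).\label{a3}
\end{align}
Moreover, there is a constant $c>0$ such that, for all sufficiently large $a$,
\begin{equation}\label{a4}
\|\eps_a\|_{\HH}\ge c\,a^{-\frac32}e^{-\sigma a}\quad\text{ and }\quad\|\eps_a\|_{\RP}\ge c\,a^{-\frac52}e^{-\sigma a}.
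\end{equation}
\end{theorem}

The leading constants in \eqref{a2} and \eqref{a3} are $0.221\ldots$ and $0.219\ldots$, so the constants in \eqref{b3} and \eqref{b4} are within a factor $\frac32$ of the best possible. The zeros of $\sin(\mu a+\beta)$ have spacing $\pi/\mu<1$, so for each $N$ one of them satisfies $\lceil a\rceil-1=N$. Choosing such an $a$ gains a factor of order $\sqrt a$ on $\HH$ and of order $a$ on $\RP$. By \eqref{a4}, no choice gains more.

Our last theorem gives the exponential rate when $a$ and $N$ vary independently.

\begin{theorem}\label{thm4}
Let $U$ be $\HH$ or $\RP$, and let $K\subset\HH$ be a compact set with at least three points. As $a\to+\infty$, uniformly for integers $N$ with $\frac a2\le N<a$,
\begin{align*}
\log\|\eps_{a,N}\|_U&=-a\min\left(\sigma,\eta(N/a)\right)+\bO(\log a),\\
\log\|\eps_{a,N}\|_K&=-a-a\min\left(\sigma,\eta(N/a)\right)+\bO_K(\log a).
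\end{align*}
Consequently,
\begin{equation}\label{opt}
\begin{split}
\lim_{N\to\infty}\Big(\inf_{N<a\le2N}\|\eps_{a,N}\|_U\Big)^{-1/N}&=e^{\sigma/\tau}=8.783\ldots,\\
\lim_{N\to\infty}\Big(\inf_{N<a\le2N}\|\eps_{a,N}\|_K\Big)^{-1/N}&=e^{(\sigma+1)/\tau}=24.85\ldots,
\end{split}
\end{equation}
and both rates are attained by $a=N/\tau$.
\end{theorem}

Table \ref{table1} converts these rates into numbers of terms. By Theorem \ref{thm4}, the entries in its last two rows are asymptotically necessary as well as sufficient.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{lcc}\hline
 & bounded $z$ & all $z\in\HH$\\ \hline
$N=\lceil a\rceil-1$, from Spouge's bound \eqref{old} & $0.3771p$ & $0.3771p$\\
$N=\lceil a\rceil-1$, exact & $0.2244p$ & $0.3318p$\\
$a=N/\tau$, exact & $0.2157p$ & $0.3190p$\\ \hline
\end{tabular}
\end{center}
\caption{The number $N$ of terms for a relative error $2^{-p}$ as $p\to+\infty$, with constants rounded to four places.}
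\label{table1}
\end{table}

Section \ref{section2} contains the proof of Theorem \ref{thm1} and the basic estimate for its integrand. The bounds of Theorem \ref{thm2} are derived in Section \ref{section3}. The formulas \eqref{a1}--\eqref{a3} are proved in Section \ref{section4}, and \eqref{a4} and Theorem \ref{thm4} in Section \ref{section5}. Section \ref{section6} comments on the scope of the results.

\section{Proof of the resurgence formula}\label{section2}

We work with the scaled gamma function $\Gamma^*(w)=\Gamma(w)e^ww^{\frac12-w}/\sqrt{2\pi}$. By Stirling's formula, $\Gamma^*(w)=1+\bO_\delta(1/w)$ as $w\to\infty$ in $|\arg w|\le\pi-\delta<\pi$. Binet's first formula \cite[\S12.31]{WW} shows that $\Gamma^*$ decreases on the positive axis. His second formula \cite[\S12.32]{WW}, after an integration by parts, reads
\[
\Gamma^*(w)=\exp\left(\frac1{2\pi}\int_0^{+\infty}\left(\frac1{w+ix}+\frac1{w-ix}\right)\log\frac1{1-e^{-2\pi x}}\,dx\right),\qquad\Re(w)>0 .
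\]
The integrand has positive real part, and hence
\begin{equation}\label{gstar}
|\Gamma^*(w)|\ge1\quad\text{ for }\Re(w)>0 .
\end{equation}

\subsection{The contour integrals} For $w\notin(-\infty,a]$, define the analytic function
\begin{equation}\label{Hdef}
H(w)=\sqrt{2\pi}\,\frac{(w-a)^{w-\frac12}e^{a-w}}{\Gamma(w)}=\frac{e^a}{\Gamma^*(w)}\left(1-\frac aw\right)^{w-\frac12}.
\end{equation}
If $\Im(w)>0$, then $(a-w)^{w-\frac12}=ie^{-\pi iw}(w-a)^{w-\frac12}$. Together with $\Gamma(1-w)\Gamma(w)=\pi/\sin(\pi w)$, this gives
\begin{equation}\label{refl}
F_a(-w)=\frac{H(w)}{1-e^{2\pi iw}},\quad\text{ that is, }\quad F_a(-w)-H(w)=e^{2\pi iw}F_a(-w).
\end{equation}
By conjugation, $F_a(-w)-H(w)=e^{-2\pi iw}F_a(-w)$ when $\Im(w)<0$.

Let $\Lambda$ be the contour that comes from infinity to $a$ along $\overline L$ and returns to infinity along $L$. The domain to its left contains the half-plane $\Re(w)<a$, and the domain to its right is the sector $|\arg(w-a)|<\arg\omega$. As $w\to\infty$, Stirling's formula gives $F_a(-w)=1+\bO_a(1/w)$ on the closure of the first domain, and $H(w)=1+\bO_a(1/w)$ on the closure of the second. Near $w=a$, both functions are $\bO_a(|w-a|^{a-\frac32})$. Therefore, large arcs and small arcs around $a$ make no contribution in the following applications of Cauchy's theorem.

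Suppose that $\Re(z)>-a$ and that $z$ is not a negative integer. To the left of $\Lambda$, the function $(F_a(-w)-1)/(z+w)$ has the residue $F_a(z)-1$ at $w=-z$, the residues $-c_k/(z+k)$ at $w=k$ for $1\le k<a$, and no other singularities. To the right of $\Lambda$, the function $(H(w)-1)/(z+w)$ is analytic. Thus
\[
\frac1{2\pi i}\int_\Lambda\frac{F_a(-w)-1}{z+w}\,dw=R_a(z)\quad\text{ and }\quad\frac1{2\pi i}\int_\Lambda\frac{H(w)-1}{z+w}\,dw=0 .
\]
Subtracting, and using \eqref{refl} and its conjugate, we obtain \eqref{res}. Both sides of \eqref{res} are analytic for $\Re(z)>-a$, so the restriction on $z$ can be removed. This proves Theorem \ref{thm1}.

\subsection{The integrand along the rays} Let $w(t)=a(1+\omega t)$. Then \eqref{res} becomes
\begin{equation}\label{res2}
R_a(z)=\int_0^{+\infty}\left(\frac{g_a(t)}{z+w(t)}+\frac{\overline{g_a(t)}}{z+\overline{w(t)}}\right)dt ,
\end{equation}
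where, by \eqref{Hdef} and \eqref{refl},
\begin{equation}\label{gdef}
g_a(t)=\frac{a\omega}{2\pi i}\,\frac{e^{as}e^{-af(t)}\psi(t)}{\left(1-e^{2\pi iw(t)}\right)\Gamma^*(w(t))},\qquad\psi(t)=\left(\frac{1+\omega t}{\omega t}\right)^{\frac12},
\end{equation}
and
\[
f(t)=s-1-(1+\omega t)\left(\log\frac{\omega t}{1+\omega t}+2\pi i\right).
\]
Differentiation gives
\begin{equation}\label{fder}
f'(t)=-\omega\left(\log\frac{\omega t}{1+\omega t}+2\pi i\right)-\frac1t,\qquad f''(t)=\frac1{t^2(1+\omega t)} .
\end{equation}
We have $\omega/(1+\omega)=1/(1-s)=e^s$ and $0<\mu-2\pi<\pi$, so $\log(\omega/(1+\omega))=s-2\pi i$. Since $\omega s=-1$, it follows that $f(1)=f'(1)=0$. Hence $t=1$ is a saddle point.

We claim that
\begin{equation}\label{key}
\Re(f(t))\ge\kappa\,(t-1-\log t)\quad\text{ for all }t>0 .
\end{equation}
Put $h(x)=\Re\big(1/(1+\omega x)\big)$. This function decreases for $x>0$, because
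\[
h'(x)=-\frac{(1+\rho^2x^2)\Re(\omega)+2\rho^2x}{|1+\omega x|^4}<0 .
\]
By \eqref{fder},
\[
\Re(f'(t))=\int_1^t\frac{h(x)}{x^2}\,dx\quad\text{ and }\quad\int_1^{+\infty}\frac{h(x)}{x^2}\,dx=\Re(-2\pi i\omega)=\kappa .
\]
So $\kappa$ is the mean of $h$ over $[1,+\infty)$ with respect to the weight $x^{-2}$. As $h$ decreases, its weighted mean over $[1,t]$ for $t>1$, or over $[t,1]$ for $t<1$, is at least $\kappa$. Therefore $\Re(f'(t))-\kappa(1-1/t)$ is non-negative for $t>1$ and non-positive for $t<1$. Integration from $1$ to $t$ yields \eqref{key}.

The constant $\kappa$ also governs the denominator in \eqref{gdef}, since $|e^{2\pi iw(t)}|=e^{-\kappa at}$. From now on we write
\[
b=\kappa a,\qquad X=\sqrt a\,e^{-\sigma a}.
\]
Combining \eqref{gstar}, \eqref{gdef} and \eqref{key}, we obtain the majorant
\begin{equation}\label{maj}
|g_a(t)|\le\frac{\sqrt{\rho a}}{2\pi}\,X\,(1+\rho t)^{\frac12}\,\frac{e^bt^{b-\frac12}}{e^{bt}-1}\qquad(t>0).
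\end{equation}

\section{Error bounds}\label{section3}

Here we prove Theorem \ref{thm2}. Throughout the section, $a\ge2$ and $\Re(z)\ge0$. The only numerical information needed is
\begin{equation}\label{num}
\rho<0.1291,\qquad\kappa>0.7808,\qquad q:=\frac\tau{1-\tau}>24.8 .
\end{equation}
We first bound $R_{a,N}(z)$, and then pass to the relative error.

\subsection{Case (i): $N=\lceil a\rceil-1$} For $j=0,1,2$, let
\[
m_j=\int_0^{+\infty}\frac{e^bt^{b+j-\frac12}}{e^{bt}-1}\,dt=\frac{e^b\,\Gamma\left(b+j+\frac12\right)\zeta\left(b+j+\frac12\right)}{b^{b+j+\frac12}} .
\]
The duplication formula and the monotonicity of $\Gamma^*$ give
\[
\Gamma\left(b+\tfrac12\right)=\sqrt{2\pi}\,b^be^{-b}\,\frac{\Gamma^*(2b)}{\Gamma^*(b)}\le\sqrt{2\pi}\,b^be^{-b},
\]
so $m_0\le Z_a\sqrt{2\pi/b}$. Since $\zeta$ decreases on $(1,+\infty)$ and $(b+\frac12)(b+\frac32)\le(b+1)^2$, we have $m_j\le(1+1/b)^jm_0$. Thus $m_0+2\rho m_1+\rho^2m_2\le(1+\rho+\rho/b)^2m_0$, and H\"older's inequality shows that
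\[
\int_0^{+\infty}(1+\rho t)^{\nu}\,\frac{e^bt^{b-\frac12}}{e^{bt}-1}\,dt\le\left(1+\rho+\frac\rho b\right)^{\nu}m_0\quad\text{ for }0\le\nu\le2 .
\]
We take $\nu=\frac12$ and $\nu=\frac32$ and use \eqref{maj}, \eqref{num} and $b\ge2\kappa$. The result is
\begin{equation}\label{mom}
2\int_0^{+\infty}(1+\rho t)^j|g_a(t)|\,dt\le\sqrt{\frac{2\rho}{\pi\kappa}}\left(1+\rho+\frac\rho b\right)^{j+\frac12}Z_aX\le\begin{cases}0.358\,Z_aX&\text{ if }j=0,\\0.433\,Z_aX&\text{ if }j=1.\end{cases}
\end{equation}
If $w$ is $w(t)$ or $\overline{w(t)}$, then $|z+w|\ge\Re(z)+a\ge a$. Consequently, $|z+a|\le|z+w|+a\rho t\le(1+\rho t)|z+w|$. Inserting these two inequalities in \eqref{res2}, we find
\begin{equation}\label{Rbound}
|R_a(z)|\le Z_aX\min\left(\frac{0.358}{\Re(z)+a},\frac{0.433}{|z+a|}\right).
\end{equation}

\subsection{Case (ii): $\tau a\le N<a-1$} This case can only occur if $a>1/(1-\tau)=1+q>25$. By \eqref{spouge},
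\begin{equation}\label{tail}
R_{a,N}(z)=R_a(z)+\sum_{N<k<a}\frac{c_k}{z+k},
\end{equation}
and the definition of $c_k$ can be rewritten as
\begin{equation}\label{ck}
|c_k|=\frac{e^a}{2\pi\Gamma^*(k)}\left(\frac k{a-k}\right)^{\frac12-k}=\frac{1}{2\pi\Gamma^*(k)}\left(\frac k{a-k}\right)^{\frac12}e^{-a\eta(k/a)} .
\end{equation}
For $\tau a\le k<a$ we have $k/(a-k)\ge q$. Also, $\tau\log q=\sigma+1$ by the definition of $\tau$. Hence, by \eqref{gstar} and \eqref{num},
\begin{equation}\label{tailsum}
\sum_{N<k<a}|c_k|\le\frac{e^a}{2\pi}\sum_{k=N+1}^\infty q^{\frac12-k}=\frac{\sqrt q}{2\pi(q-1)}\,e^aq^{-N}\le0.0334\,e^{-\sigma a}.
\end{equation}
For the same values of $k$, we have $|z+k|\ge\tau|z+a|$. As $\tau>0.96$ and $\sqrt a>5$, the sum in \eqref{tail} is at most $0.007X/|z+a|$ in modulus. Adding this to \eqref{Rbound} proves the second inequality in \eqref{b1} in both cases.

\subsection{The relative error} By \eqref{Fdef}, the logarithmic derivative of $F_a(z)$ with respect to $a$ is $(a-\frac12)/(z+a)$. At $a=1$, the right-hand side of \eqref{Fdef} is $\Gamma^*(z+1)$. Therefore
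\begin{equation}\label{Fint}
F_a(z)=\Gamma^*(z+1)\exp\left(\int_1^a\frac{x-\frac12}{z+x}\,dx\right).
\end{equation}
In view of \eqref{gstar}, $\log|F_a(z)|$ is at least the real part of this integral. In particular $|F_a(z)|\ge1$, which completes the proof of \eqref{b1}. The other three bounds come from three estimates of the integrand.

First, let $r=|z|$. Then $\Re(1/(z+x))\ge x/(x+r)^2$ and
\[
x\left(x-\tfrac12\right)=(x+r)^2-\left(2r+\tfrac12\right)(x+r)+r\left(r+\tfrac12\right).
\]
Dropping the last term and integrating, we get
\[
|F_a(z)|\ge e^{a-1}\left(\frac{1+r}{a+r}\right)^{2r+\frac12}.
\]
Since $0.365e<1$, the bound \eqref{b2} follows from \eqref{b1}.

Second, $\Re(1/(z+x))\ge x/|z+a|^2$ for $1\le x\le a$, and
\[
\int_1^ax\left(x-\tfrac12\right)dx=\frac{(a-1)(4a^2+a+1)}{12}\ge B:=\frac{a^2(a-1)}3 .
\]
Thus $|F_a(z)|\ge\exp(B/|z+a|^2)$. Minimizing over the value of $|z+a|$ gives
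\begin{equation}\label{F1}
|z+a|\,|F_a(z)|\ge\sqrt{2eB}\quad\text{ and }\quad|z+a|^2|F_a(z)|\ge eB\qquad(z\in\HH).
\end{equation}
Since $0.44\sqrt{3/(2e)}<0.33$, we obtain \eqref{b3}.

Third, if $z\ge0$, then $F_a(z)\ge\exp(D/(z+a))$ with $D=\frac12a(a-1)$. Hence
\begin{equation}\label{F2}
(z+a)F_a(z)\ge eD\quad\text{ and }\quad(z+a)^2F_a(z)\ge\tfrac14e^2D^2\qquad(z\in\RP).
\end{equation}
Since $0.73/e<0.27$, we obtain \eqref{b4}, and Theorem \ref{thm2} is proved.

\section{Asymptotics for the error}\label{section4}

From now on, $a$ is large. We first show that integration against $g_a$ is almost evaluation at $t=1$. Let $\varphi$ be twice continuously differentiable on $(0,+\infty)$, and suppose that $|\varphi(1)|$, $|\varphi'(1)|$ and $\sup|\varphi''|$ are at most $M$. The function $\varphi$ may depend on $a$ and on other parameters. Then
\begin{equation}\label{lap}
\int_0^{+\infty}\varphi(t)g_a(t)\,dt=G_a\,\varphi(1)+\bO\left(\frac{MX}a\right),\qquad G_a=\frac{\omega^{\frac12}(1+\omega)}{i\sqrt{2\pi}}\sqrt a\,e^{as}.
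\end{equation}
Note that $|G_a|=\frac12\lambda X$ and $2\Re(G_a)=\lambda X\sin(\mu a+\beta)$.

To prove \eqref{lap}, observe that $\Re(w(t))\ge a$, so $1/\Gamma^*(w(t))=1+\bO(1/a)$. Also, $(1-e^{2\pi iw(t)})^{-1}$ differs from $1$ by at most $(e^{bt}-1)^{-1}\le(bt)^{-1}$. Hence, uniformly for $t>0$,
\[
g_a(t)=\frac{a\omega}{2\pi i}\,e^{as}e^{-af(t)}\psi(t)\left(1+\bO\left(\frac{1+1/t}a\right)\right).
\]
By \eqref{key}, $e^{-af(t)}\psi(t)=\bO\big((1+t^{-\frac12})e^{-b(t-1-\log t)}\big)$. For each fixed real $\nu$, Laplace's method for real integrals gives
\[
\int_0^{+\infty}(t-1)^{2j}\,t^\nu e^{-b(t-1-\log t)}\,dt=\bO_\nu\big(a^{-j-\frac12}\big),\qquad j=0,1 .
\]
The functions $f$ and $\psi$ are independent of $a$ and analytic near $(0,+\infty)$, and $f''(1)=1/(1+\omega)$. By \eqref{key}, $\Re(f(t))$ is positive for $t\ne1$ and tends to $+\infty$ at both ends of the range. The saddle point theorem \cite[Chapter 4, Theorem 7.1]{Olver} therefore applies, and yields
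\begin{gather*}
\int_0^{+\infty}e^{-af(t)}\psi(t)\,dt=\psi(1)\left(\frac{2\pi(1+\omega)}a\right)^{\frac12}+\bO\big(a^{-\frac32}\big),\\
\int_0^{+\infty}(t-1)e^{-af(t)}\psi(t)\,dt=\bO\big(a^{-\frac32}\big).
\end{gather*}
It follows that each of
\[
\int_0^{+\infty}g_a(t)\,dt-G_a,\qquad\int_0^{+\infty}(t-1)g_a(t)\,dt,\qquad\int_0^{+\infty}(t-1)^2|g_a(t)|\,dt
\]
is $\bO(X/a)$. Taylor's formula for $\varphi$ at $t=1$ now gives \eqref{lap}.

We shall apply \eqref{lap} to the kernels in \eqref{res2}. Let $\Re(z)\ge-\frac a2$, and let $w$ be $w(t)$ or $\overline{w(t)}$. The number $-(z+a)$ lies in the left half-plane, so the angle between it and $w-a$ is at least $\frac\pi2-\arg\omega$. Hence $|z+w|\ge|z+a|\cos(\arg\omega)$. Taking real parts also gives $|z+w|\ge\frac a2(1+t\Re(\omega))$. These two inequalities show that
\begin{equation}\label{kern}
\frac{d^j}{dt^j}\,\frac{z+a}{z+w}=\bO\left((1+t)^{-j}\right),\qquad j=0,1,2 .
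\end{equation}
From \eqref{res2}, \eqref{lap} and the conjugate of \eqref{lap}, we conclude that
\begin{equation}\label{unif}
R_a(z)=\frac{G_a}{z+a(1+\omega)}+\frac{\overline{G_a}}{z+a(1+\overline\omega)}+\bO\left(\frac X{a|z+a|}\right)
\end{equation}
uniformly for $\Re(z)\ge-\frac a2$.

\subsection{Case (i): fixed $z$} In this case \eqref{unif} and \eqref{Fdef} reduce to
\[
R_a(z)=\sqrt{\frac{2\rho}{\pi a}}\,e^{-\sigma a}\left(\sin(\mu a+\alpha)+\bO_z\left(a^{-1}\right)\right),\qquad
\frac1{F_a(z)}=\frac{\sqrt{2\pi a}\,(a/e)^ze^{-a}}{\Gamma(z+1)}\left(1+\bO_z\left(a^{-1}\right)\right).
\]
Their product is \eqref{a1}.

Table \ref{table2} shows that the leading term is useful even for small $a$. It can also be compared with Causley's computations \cite[Table 1]{Causley}, in which $r=a-1$. He found that the approximation to $\Gamma(\frac12)$ is exact for $a\approx3.7166$, $4.9646$ and $7.9136$; these are the entries of his first column with $N=\lceil a\rceil-1$. The nearest zeros of $\sin(\mu a+\alpha)$ are $3.7024$, $4.9655$ and $7.9128$.

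\begin{table}[!ht]
\begin{center}
\begin{tabular}{crrrr}\hline
$a$ & $\eps_a(0)$ & leading term of \eqref{a1} & bound from \eqref{b1} & bound \eqref{old}\\ \hline
$3$ & $-6.90\times10^{-5}$ & $-5.87\times10^{-5}$ & $1.07\times10^{-4}$ & $9.29\times10^{-4}$\\
$4$ & $-2.47\times10^{-6}$ & $-2.46\times10^{-6}$ & $4.39\times10^{-6}$ & $1.28\times10^{-4}$\\
$5$ & $4.03\times10^{-8}$ & $3.59\times10^{-8}$ & $1.90\times10^{-7}$ & $1.82\times10^{-5}$\\
$6$ & $6.34\times10^{-9}$ & $6.36\times10^{-9}$ & $8.44\times10^{-9}$ & $2.65\times10^{-6}$\\ \hline
\end{tabular}
\end{center}
\caption{The relative error at $z=0$. The fourth column is the bound \eqref{b1} for $|R_a(0)|$, divided by $F_a(0)$.}
\label{table2}
\end{table}

\subsection{Case (ii): the largest error} By \eqref{lap} with $\varphi=1$,
\[
A:=2\Re\int_0^{+\infty}g_a(t)\,dt=\lambda X\left(\sin(\mu a+\beta)+\bO\left(a^{-1}\right)\right).
\]
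We insert the identity
\[
\frac1{z+w}=\frac1{z+a}-\frac{w-a}{(z+a)(z+w)}
\]
in \eqref{res2}, and use \eqref{mom} with $j=1$ and \eqref{kern} with $j=0$. This gives, uniformly for $z\in\HH$,
\begin{equation}\label{large}
\eps_a(z)=\frac A{(z+a)F_a(z)}+\bO\left(\frac{aX}{|z+a|^2|F_a(z)|}\right).
\end{equation}

On $\HH$, the error term in \eqref{large} is $\bO(Xa^{-2})$ by \eqref{F1}, and the main term has modulus at most $|A|/\sqrt{2eB}$. At $z=i\sqrt{2a^3/3}$, formula \eqref{Fint} gives $\log|F_a(z)|=\frac12+\bO(1/a)$. At this point, therefore, $|z+a||F_a(z)|=\sqrt{2eB}\,(1+\bO(1/a))$. Hence
\[
\|\eps_a\|_{\HH}=\sqrt{\frac3{2e}}\,\frac{|A|}{a^{3/2}}+\bO\left(\frac X{a^2}\right),
\]
which implies \eqref{a2}.

On $\RP$, the error term is $\bO(Xa^{-3})$ by \eqref{F2}, and the main term has modulus at most $|A|/(eD)$. At $z=\frac12a^2$, formula \eqref{Fint} gives $\log F_a(z)=1+\bO(1/a)$, so $(z+a)F_a(z)=eD\,(1+\bO(1/a))$. Hence
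\[
\|\eps_a\|_{\RP}=\frac2e\,\frac{|A|}{a^2}+\bO\left(\frac X{a^3}\right),
\]
which implies \eqref{a3}.

\section{Lower bounds and the exact rates}\label{section5}

At a given point $z$, the contributions of the two saddles may cancel each other, or they may cancel the omitted terms in \eqref{tail}. We show that such cancellation cannot be too strong at several points simultaneously.

Let $\frac a2\le N<a$, and put $w_0=a(1+\omega)$. Take $n=2$ or $n=3$ distinct points $z_1,\ldots,z_n\in\HH$, and set
\[
\ell=\max_j|z_j+a|,\qquad d=\min_{j\ne m}|z_j-z_m|,\qquad\Pi(w)=\prod_{j=1}^n\frac{z_j+a}{z_j+w}.
\]
Let $P(w)$ be a product of $n-1$ factors of the form $(w-v)/a$ with $|v|\le2a$, and write $\Phi=P\Pi$. Decomposition into partial fractions gives
\[
\Phi(w)=\sum_{j=1}^n\frac{\gamma_j}{z_j+w},\qquad\gamma_j=P(-z_j)\frac{\prod_m(z_m+a)}{\prod_{m\ne j}(z_m-z_j)}=\bO\left(\frac{\ell^{2n-1}}{(ad)^{n-1}}\right).
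\]
By \eqref{kern} and the product rule, the $j$th derivatives of $\Phi(w(t))$ and $\Phi(\overline{w(t)})$ with respect to $t$ are $\bO((1+t)^{2-j})$ for $j=0,1,2$. So \eqref{lap} applies with $M=\bO(1)$. Together with \eqref{res2} and the identity \eqref{tail}, which holds for every $N<a$, it gives
\begin{equation}\label{test}
\sum_{j=1}^n\gamma_jR_{a,N}(z_j)=G_a\Phi(w_0)+\overline{G_a}\,\Phi(\overline{w_0})+\sum_{N<k<a}c_k\Phi(k)+\bO\left(\frac Xa\right).
\end{equation}
All the points at which $\Phi$ is evaluated here lie in the disc $|w-a|\le\frac a2$. Since $|z_j+a|\ge a$, each factor of $\Pi$ has modulus between $\frac23$ and $2$ on this disc, and $\Phi'(w)=\bO(1/a)$ there. Below, $c$ denotes a positive absolute constant that may change from line to line.

\subsection{Case (i): $N=\lceil a\rceil-1$} The sum over $k$ in \eqref{test} is now empty. Take $n=2$ and $P(w)=(w-\overline{w_0})/a$. Then $\Phi(\overline{w_0})=0$ and $|P(w_0)|=2\Im(\omega)$, so the right-hand side of \eqref{test} has modulus at least $cX$ for large $a$. Hence
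\[
\max_j|R_a(z_j)|\ge c\,\frac{ad}{\ell^3}\,X .
\]
For $z_j=ija^{3/2}$ this lower bound is of order $Xa^{-2}$, and for $z_j=ja^2$ it is of order $Xa^{-3}$. In both cases $F_a(z_j)=\bO(1)$ by \eqref{Fint}. This proves \eqref{a4} and completes the proof of Theorem \ref{thm3}.

\subsection{Case (ii): general $N$} Let $Y=|c_{N+1}|$ if $N+1<a$, and $Y=0$ otherwise. For $\frac a2\le k<a-1$, we have
\[
\left|\frac{c_{k+1}}{c_k}\right|=\frac{a-k}{ek}\left(1-\frac1{a-k}\right)^{k+\frac12}\le\frac1e .
\]
As the $c_k$ alternate in sign, it follows that
\begin{equation}\label{geo}
|c_k|\le Ye^{-(k-N-1)}\quad(N<k<a),\qquad\Big|\sum_{N<k<a}c_k\Big|\ge\left(1-e^{-1}\right)Y .
\end{equation}
In particular, \eqref{Rbound} and \eqref{tail} give the upper bound
\begin{equation}\label{up}
\|R_{a,N}\|_{\HH}=\bO(X+Y).
\end{equation}

For the lower bound, we take $n=3$ and use \eqref{test} twice. First let $P(w)=(w-\overline{w_0})(w-N-1)/a^2$. Then $\Phi(\overline{w_0})=0$ and $|P(w_0)|\ge2(\Im(\omega))^2$. Moreover $\Phi(k)=\bO((k-N-1)/a)$, so the sum over $k$ is $\bO(Y/a)$ by \eqref{geo}. Thus the right-hand side of \eqref{test} has modulus at least $cX-\bO((X+Y)/a)$.

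Next let $P(w)=(w-w_0)(w-\overline{w_0})/a^2$. Now both saddle terms vanish. If $Y\ne0$, then $|P(N+1)|\ge(\Im(\omega))^2$, and \eqref{geo} and the bound for $\Phi'$ give
\[
\sum_{N<k<a}c_k\Phi(k)=\Phi(N+1)\sum_{N<k<a}c_k+\bO\left(\frac Ya\right).
\]
So the right-hand side of \eqref{test} has modulus at least $cY-\bO((X+Y)/a)$, and this is trivially true if $Y=0$. Adding the two estimates, we find that for large $a$
\begin{equation}\label{low}
\max_j|R_{a,N}(z_j)|\ge c\,\frac{(ad)^2}{\ell^5}\,(X+Y).
\end{equation}

We now divide by $F_a$. On $U$ we have $|F_a|\ge1$, while $F_a=\bO(1)$ at the three points $z_j=ja^2$ of $U$. On $K$ we have $\log|F_a(z)|=a+\bO_K(\log a)$ by \eqref{Fdef}, and we take any three fixed points of $K$ as the $z_j$. In both cases $\log((ad)^2/\ell^5)$ is at most a constant times $\log a$ in modulus. Therefore, \eqref{up} and \eqref{low} yield
\begin{equation}\label{logs}
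\begin{split}
\log\|\eps_{a,N}\|_U&=\log(X+Y)+\bO(\log a),\\
\log\|\eps_{a,N}\|_K&=\log(X+Y)-a+\bO_K(\log a).
\end{split}
\end{equation}
If $N\ge\tau a$, then $\eta(N/a)\ge\sigma$, and $Y\le X$ by \eqref{tailsum}. If $N<\tau a$, then $(N+1)/a$ stays in a compact subset of $(0,1)$ for large $a$, and \eqref{ck} gives $\log Y=-a\eta(N/a)+\bO(1)$. In either case
\[
\log(X+Y)=-a\min\left(\sigma,\eta(N/a)\right)+\bO(\log a).
\]
Substitution into \eqref{logs} proves the first two formulas of Theorem \ref{thm4}.

Finally, put $x=N/a\in[\frac12,1)$. These formulas state that, uniformly in $x$,
\begin{align*}
-\frac1N\log\|\eps_{a,N}\|_U&=\min\left(\frac\sigma x,\ \log\frac x{1-x}-\frac1x\right)+\bO\left(\frac{\log N}N\right),\\
-\frac1N\log\|\eps_{a,N}\|_K&=\min\left(\frac{\sigma+1}x,\ \log\frac x{1-x}\right)+\bO_K\left(\frac{\log N}N\right).
\end{align*}
In each minimum, the first entry decreases with $x$, the second increases, and the two are equal at $x=\tau$. Both minima are therefore largest at $x=\tau$. This gives \eqref{opt} and completes the proof of Theorem \ref{thm4}.

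\section{Discussion}\label{section6}

Formula \eqref{unif} explains why the accuracy observed in \cite{Johansson} depends so strongly on $z$. The remainder $R_a(z)$ has the exponential size $e^{-\sigma a}$ for small and large $z$ alike. The function $F_a(z)$ by which it is divided is about $e^a$ for bounded $z$, but tends to $1$ at infinity. The largest relative errors occur at the scale $a^2$ on the real axis and $a^{3/2}$ on the imaginary axis, so tests at moderate arguments do not reveal them.

Our results concern the truncation error only. The coefficients $c_k$ alternate in sign, and \eqref{ck} shows that the largest of them is $e^{(1.278\ldots+o(1))a}$ in modulus, so the sum has to be evaluated with extra working precision. The uniform count $0.3190p$ in Table \ref{table1} is slightly below the worst-case count $0.323p$ given in \cite[Table 1]{Johansson} for Stirling's series. The terms of the two methods have different costs, however, and we make no claim about running times.

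The optimality in \eqref{opt} is proved for $N<a\le2N$, with the exact residues as coefficients. At $a=2N$ the first omitted coefficient already has the exponential size of $F_a(0)$, and we have not examined larger $a$. Formulas with the same poles but other coefficients, such as those in \cite{Lanczos,Causley}, are not covered by our lower bounds.

\appendix
\section{}\label{appendixa}

We record how the constants are determined. With $s=-\sigma+i\mu$, the equation $e^{-s}=1-s$ is equivalent to $e^\sigma\sin\mu=\mu$ and $e^\sigma\cos\mu=1+\sigma$. For $2\pi<\mu<3\pi$, this means that
\[
\sigma=\log\frac\mu{\sin\mu}\quad\text{ and }\quad\Delta(\mu):=\mu\cot\mu-1-\log\frac\mu{\sin\mu}=0 .
\]
The function $\Delta$ tends to $+\infty$ at $2\pi$ and to $-\infty$ at $3\pi$, and
\[
\Delta'(\mu)=-\frac{(\mu-\sin\mu\cos\mu)^2+\sin^4\mu}{\mu\sin^2\mu}<0 .
\]
Hence the root exists and is unique. In terms of the Lambert function \cite{Corless}, it is $s=1+W_1(-1/e)$. From $\Delta(7.4614)>0>\Delta(7.4615)$ we get $7.4614<\mu<7.4615$, and then $2.0888<\sigma<2.0889$. Since $\rho^2=1/(\sigma^2+\mu^2)$ and $\kappa=2\pi\mu\rho^2$, the first two inequalities in \eqref{num} follow.

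The number $q=\tau/(1-\tau)=e^{(\sigma+1)/\tau}$ is the solution $q>1$ of
\[
\frac q{1+q}\log q=\sigma+1 .
\]
The left-hand side increases with $q$ and is less than $3.087$ at $q=24.8$. This gives the third inequality in \eqref{num}. More precisely, $q=24.856\ldots$.

\end{document}
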